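\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\def\ind{\mathds{1}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\cG{\mathcal{G}}
\def\bx{\mathbf{x}}
\def\bX{\mathbf{X}}
\def\Err{\mathrm{Err}}
\def\eps{\varepsilon}
\newtheorem{hyp}{Assumption}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Distribution forests without structural assumptions]{Consistency of Conditional Distribution Forests without Structural Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two estimators of a conditional distribution function built on Breiman's random forest, with bootstrap, CART splits and minimal leaf size $s_n$. Known consistency results for unmodified CART splits assume that the split criterion can see the signal. We prove that no such assumption is needed when all $d$ covariates compete at each node. If the regression function and the density of the covariates are $\alpha$-H\"older, the noise is non-degenerate, $s_n\to\infty$ and $s_n\le n^{\gamma}$ with $\gamma<(2\alpha/(2\alpha+1))^{d-1}$, then typical leaves shrink in every direction and both estimators are a.s.\ consistent in integrated Kolmogorov distance. The exponent is optimal for uniform consistency on H\"older classes. When only $q$ covariates are drawn at each node, at most $d-q$ sides of a typical leaf stay long.
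\end{abstract}

\maketitle

\section{Introduction}

Prediction intervals and conditional quantiles require an estimate of the whole law of a response $Y$ given covariates $\bX\in[0,1]^d$. Meinshausen \cite{Mei} proposed to build one from the weights of Breiman's random forest \cite{Bre}, whose trees are grown on bootstrap samples with the CART criterion \cite{CART}. Nothing in this algorithm visibly forces a leaf to be small in every direction. The population criterion only involves one-dimensional marginals of the regression function $m$. It vanishes at the root for $m(\bx)=(x_1-\frac12)(x_2-\frac12)$, and it ignores a covariate that acts only on the spread of $Y$.

Two ways around this difficulty have been followed. The first is to constrain or randomize the splits so that cells shrink \cite{Mei,WA,BL,BPS}. The second keeps CART and assumes that the signal is visible to it. Additive models are treated in \cite{SBV,KT}. A sufficient impurity decrease condition is used in \cite{CVFL,MW,XCT}, and a probabilistic version of it in \cite{BHMM}. The work closest to ours is that of Elie-Dit-Cosaque and Maume-Deschamps \cite{EM}. They take the bootstrap into account and obtain a.s.\ consistency of conditional distribution forests when $Y=m(\bX)+\eps$, the covariates and the noise are independent, the minimal leaf size is of order $\sqrt n(\ln n)^\beta$, and $m$ lies in their $\spadesuit$-class. This class consists of the functions that are constant on every rectangle on which all their marginals are constant.

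There are also negative results. A greedy forest classifier fails on a noiseless checkerboard example \cite{BDL}. For binary covariates, pure interactions require samples of size exponential in the dimension \cite{TKB}. CART can behave badly at individual points \cite{CKT}, and forests with bounded node size are inconsistent \cite{CSW}.

Our main result (Theorem \ref{th:main}) is that, in fixed dimension and with all covariates eligible at each node, the structural assumptions can be removed altogether. The covariates may be dependent, the noise may be heteroscedastic, and $m$ is an arbitrary H\"older function. The leaf size may tend to infinity arbitrarily slowly. It must stay below a power of $n$, and we find the exact exponent (Theorem \ref{th:sharp}). To our knowledge, consistency of unmodified CART trees for all Lipschitz regression functions was not known, even for the conditional mean. With feature subsampling we obtain a partial result (Theorem \ref{th:sub}).

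The mechanism is the following. The works cited above analyse the tree while its splits are driven by the signal. We follow it further down, where the splits are driven by noise, and show that the noise eventually cuts every side. Two obstacles have to be overcome: noise prefers cuts near the ends of a cell \cite[Section 11.8]{CART}, and the data in a cell have already been used to select that cell. For the first we use an analogue of Kahane's slow points of Brownian motion \cite{Kah}. For the second we erase some coordinates of the data and grow a tree that does not need them.

Sections \ref{s:rf} and \ref{s:est} define the forest and the estimators, and Section \ref{s:res} states the results. Section \ref{s:leaves} studies the shape of the leaves. The theorems are deduced in Section \ref{s:proofs}, and Section \ref{s:concl} lists what remains open. Technical lemmas are proved in the Appendix.

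\section{Breiman's random forest}\label{s:rf}

Let $(\bX^l,Y^l)_{l\le n}$ be i.i.d.\ copies of $(\bX,Y)\in[0,1]^d\times\RR$, with $d\ge2$. We write $\mu$ for the law of $\bX$, $P_\bx$ for the law of $Y$ given $\bX=\bx$, $F(\cdot|\bx)$ for its distribution function and $m(\bx)$ for its mean. A \emph{box} $A=\prod_jA_j$ is a product of intervals, with side lengths $h_j(A)$ and volume $|A|$. We put $A_J=\prod_{j\in J}A_j$, $A_{-i}=\prod_{j\ne i}A_j$ and $m_A=\EE[Y|\bX\in A]$, and $tA$ denotes the concentric dilation of $A$ by the factor $t$.

Each tree uses its own bootstrap sample of size $n$, in which observation $l$ appears $W_l$ times. Set
\[
N(A)=\sum_lW_l\ind_{\{\bX^l\in A\}},\qquad T(A)=\sum_lW_lY^l\ind_{\{\bX^l\in A\}},\qquad \overline Y_A=\frac{T(A)}{N(A)} .
\]
A cut $(j,z)$ divides $A$ into $A_L=A\cap\{x_j\le z\}$ and $A_R=A\setminus A_L$. Its \emph{gain} is the decrease of the sum of squares,
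\begin{equation}\label{gain}
\Delta=\frac{N(A)\,\big(T(A_L)-\overline Y_AN(A_L)\big)^2}{N(A_L)N(A_R)}
=\min_{\theta}\sum_{B\in\{A_L,A_R\}}\frac{(T(B)-\theta N(B))^2}{N(B)},
\end{equation}
and its population gain is $\Delta^\star=\min_\theta\sum_{B}n\mu(B)(m_B-\theta)^2$. The minima are attained at $\overline Y_A$ and $m_A$. The cut is \emph{admissible} if $N(A_L)$ and $N(A_R)$ are at least $s_n$, where $1\le s_n\le n$.

The root is $[0,1]^d$. Each node $A$ receives a set $\cM_A$ of $q$ coordinates. These sets are i.i.d., independent of everything else, and contain each coordinate with positive probability. The node is split by the admissible cut with $j\in\cM_A$ of largest gain. Thresholds are midpoints between consecutive $j$-th coordinates of bootstrap points of $A$, and ties are broken in lexicographic order. A node with no such cut is a leaf. The parameters $s_n$ and $q$ are usually called \texttt{min\_samples\_leaf} and \texttt{max\_features}; $q=d$ is the default for regression in \texttt{scikit-learn}. The forest consists of $k=k_n\ge1$ trees, i.i.d.\ given the data.

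\section{Conditional distribution forests}\label{s:est}

For a leaf $A$ of one tree, let
\[
\widehat F^b_A(y)=\frac{\sum_lW_l\ind_{\{\bX^l\in A,\,Y^l\le y\}}}{\sum_lW_l\ind_{\{\bX^l\in A\}}},\qquad
\widehat F^o_A(y)=\frac{\sum_l\ind_{\{\bX^l\in A,\,Y^l\le y\}}}{\sum_l\ind_{\{\bX^l\in A\}}} .
\]
Averaging over the $k$ leaves that contain $\bx$ gives the bootstrap estimator $F^b_{k,n}(y|\bx)$ of \cite{EM} and the original sample estimator $F^o_{k,n}(y|\bx)$ of \cite{Mei}. With $F_{k,n}$ standing for either of them, we measure the error by
\[
\Err_n=\int\sup_{y\in\RR}\big|F_{k,n}(y|\bx)-F(y|\bx)\big|\,\mu(d\bx).
\]

\section{Consistency results}\label{s:res}

\begin{hyp}\label{H}
For some $\alpha\in(0,1]$:
\begin{enumerate}
\item $\bX$ has a density $f$ bounded away from $0$ on $[0,1]^d$, and $f$ and $m$ are $\alpha$-H\"older;
\item $\inf_\bx\mathrm{Var}(Y|\bX=\bx)>0$, and $\sup_\bx\EE[|Y|^p|\bX=\bx]<\infty$ for every $p$;
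\item $\bx\mapsto P_\bx$ is continuous in total variation.
\end{enumerate}
\end{hyp}

Items (2) and (3) hold for $Y=m(\bX)+\sigma(\bX)\eps$, where $\sigma>0$ is continuous and $\eps$ is an independent noise with a density and all moments. They also hold for binary $Y$ with $0<m<1$. A \emph{class} is a set of laws that satisfy Assumption \ref{H} with the same $\alpha$, the same bounds and the same modulus of continuity. Throughout,
\[
\rho=\frac{2\alpha}{2\alpha+1}.
\]

\begin{theo}\label{th:main}
Let Assumption \ref{H} hold and let $q=d$. Suppose that $s_n\to\infty$ and $s_n\le n^{\gamma_0}$ for large $n$, with $\gamma_0<\rho^{d-1}$. Then, for both estimators and any number of trees,
\[
\Err_n\longrightarrow0\quad\text{a.s.}
\]
More precisely, $\PP(\Err_n>\eps)=O(n^{-a})$ for all $\eps,a>0$, uniformly over each class.
\end{theo}

The condition on the leaf size cannot be improved.

\begin{theo}\label{th:sharp}
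Let $q=d$ and $\alpha\in(0,1]$. In each of the following cases there is $c>0$ such that $\PP(\Err_n\ge c)\to1$, for both estimators and any number of trees.
\begin{enumerate}
\item $s_n=\lceil n^\gamma\rceil$ with $\rho^{d-1}<\gamma<1$, for a suitable sequence of laws in one class.
\item $s_n\ge n^\gamma$ with $\gamma>\rho$, for a suitable fixed law satisfying Assumption \ref{H}.
\item $d\ge3$ and $n^\gamma\le s_n=o(n)$ with $\gamma>\rho$, for $Y=m(\bX)+\eps$ with $\bX$ uniform, $\eps$ an independent standard Gaussian variable and a suitable $\alpha$-H\"older $m$.
\end{enumerate}
The same is true along any subsequence on which the condition on $s_n$ holds.
\end{theo}

Item (3) with $\alpha<1/2$ shows that the $\spadesuit$-class hypothesis cannot simply be dropped at the leaf size used in \cite{EM}.

\begin{cor}\label{cor}
Let $q=d$. Both estimators are consistent for every $\alpha$, every law satisfying Assumption \ref{H} and every choice of $k_n$ if and only if $s_n\to\infty$ and $\ln s_n/\ln n\to0$.
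\end{cor}

To treat $q<d$ we grade the $\spadesuit$-class by dimension.

\begin{mydef}
Let $A$ be a closed box, possibly degenerate, endowed with the law whose density with respect to the uniform law on $A$ is proportional to $f$. We call $A$ \emph{flat} if, under this law, $\EE[m(\bX)|X_j]$ is constant for every $j$. We write $m\in\spadesuit_r$ if $m$ is constant on every flat box of dimension at most $r$.
\end{mydef}

For independent covariates, $\spadesuit_d$ is the class of \cite{EM}, expectations on degenerate rectangles being read conditionally. Every continuous function belongs to $\spadesuit_1$.

\begin{theo}\label{th:sub}
Let Assumption \ref{H} hold, and let $P_\bx$ depend on $\bx$ only through $m(\bx)$. Suppose that $s_n\to\infty$, $s_n\le n^{\gamma_0}$ for large $n$, and either
\[
\text{(a) } m\in\spadesuit_{d-q}\text{ and }\gamma_0<\rho^q,\qquad\text{or}\qquad\text{(b) } m\in\spadesuit_d\text{ and }\gamma_0<1 .
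\]
Then $\Err_n\to0$ a.s., for both estimators and any number of trees. In particular, for $q=d-1$ and $\gamma_0<\rho^{d-1}$ no structural condition on $m$ is needed.
\end{theo}

\begin{remark}
Case (b) includes the class and the leaf size of \cite{EM}. Their theorem is stated at each fixed $\bx$ and for continuous $m$, while ours are integrated in $\bx$ and assume H\"older continuity, so the statements are not formally nested.
\end{remark}

\begin{remark}
In Theorems \ref{th:main} and \ref{th:sub}, it follows that a.s.\ the plug-in conditional quantiles converge in $\mu$-measure, provided the true ones are unique. Breiman's regression estimate is a.s.\ consistent in $\mathbb L^2(\mu)$ if $Y$ is bounded. The same holds for unbounded $Y$ if $s_n\ge n^c$ for some $c>0$ and $k_n$ is polynomial in $n$. Indeed, Lemma \ref{l:fluct}(b) then gives $\overline Y_A-m_A\to0$ uniformly over the leaves, and the proofs show that $m$ oscillates little on typical leaves.
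\end{remark}

\section{On the shape of the leaves}\label{s:leaves}

We consider one tree, under Assumption \ref{H}, with $s_n\le n^{\gamma_0}$ and $0<\gamma_0<\gamma<1$. The integer $n$ is large. Positive constants $c,C$ may change from line to line; they are uniform over a class and may depend on parameters that have been fixed. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-a})$ for every $a$. A property holds \emph{for typical $\bx$} if, for every $\eps>0$, w.o.p.\ it fails on a set of volume at most $\eps$.

Put $\nu(A)=n|A|$, and call a node \emph{large} if $\nu(A)\ge n^\gamma$. We shall see that w.o.p.\ all large nodes are split. Let $A_\gamma(\bx)$ be the first node on the path of $\bx$ that is not large.

\begin{theo}\label{th:geom}
Let $\gamma<\rho^{q-1}$ and $\delta>0$. For typical $\bx$, at most $d-q$ sides of $A_\gamma(\bx)$ are longer than $\delta$. This holds uniformly over each class.
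\end{theo}

The proof uses the slowly growing quantities
\[
\lambda=\ln\ln n,\qquad \ell=\lambda^5,\qquad u=\lambda^{1/4},\qquad H=\lceil\ell^{-3}\ln n\rceil .
\]
We first show that noise does not cut a cell into very thin slices. We deduce that a path which keeps too many long sides meets $H$ nodes whose best gain is $O(u^2)$. At each of these nodes, a cut through a long side wins with probability at least $e^{-Cu^2}$, and $He^{-Cu^2}\to\infty$.

\subsection{Poissonization and fluctuations}

Replace the triples $(\bX^l,Y^l,W_l)$ by a Poisson process whose intensity is $n$ times the product of the law of $(\bX,Y)$ and the Poisson$(1)$ law. Conditioning on having $n$ points of total weight $n$ restores the original model, and this event has probability at least $c/n$. So statements that hold w.o.p.\ transfer, and we work in the Poisson model, where disjoint regions are independent.

Let $\widetilde N=N-\EE N$ and $\widetilde T=T-\EE T$. Put $S=|\widetilde N|+|\widetilde T|$ and $S^*(E)=\sup_RS(R\cap E)$, the supremum being over all boxes. The next three lemmas are proved in the Appendix. Uniform bounds like (b) and (c) are standard, see \cite{WW,XCT}.

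\begin{lem}\label{l:fluct}
\textup{(a)} For $p\ge2$ and every Borel set $E$, $\EE S^*(E)^p\le C_p(1+n|E|)^{p/2}$.

\textup{(b)} For each $\eta>0$, w.o.p.\ $S(R)\le n^\eta\sqrt{1+\nu(R)}$ for all boxes $R$. The same bound holds for the centred number of points of $R$ whose triple lies in a given Borel set.

\textup{(c)} On the event in \textup{(b)}, every cut of a box with $N(A_L),N(A_R)\ge1$ satisfies $\Delta\le C(\Delta^\star+n^{8\eta})$ and $\Delta^\star\le C(\Delta+n^{8\eta})$.
\end{lem}

Let $\Omega_n$ be the event in (b), for a fixed $\eta\le\gamma_0/10$. On $\Omega_n$ we have $N(R)\asymp\nu(R)$ and $\overline Y_R-m_R=o(1)$, uniformly over the boxes $R\subset[0,1]^d$ with $\nu(R)\ge n^{4\eta}$. In particular, large nodes are split.

\begin{lem}\label{l:conc}
Tile $[0,1]^d$ by translates of a box of volume at most $n^{-c}$. Let $E$ be a random set such that, for each tile $Q$, $E\cap Q$ is determined by the points in $17Q$. Then w.o.p.\ $|E|\le\EE|E|+n^{-c/3}$.
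\end{lem}

\begin{lem}[Slow points]\label{l:slow}
There is a constant $u_0$ with the following property. Let $I_0$ be an interval of length $w$ and $B$ a box of $\RR^{d-1}$. With probability at least $3/4$ there is $t\in I_0$ such that
\[
S(V\times R)\le u_0\sqrt{1+n|V||B|}
\]
for all boxes $R\subset B$ and all intervals $V$ of length at most $w$ whose closure contains $t$.
\end{lem}

\subsection{Noise does not produce thin slices}

Consider a step from a large node $A$ to a child $A'$, through a cut in direction $i$. Let the $i$-th side length $w$ decrease continuously from $h_i(A)$ to $h_i(A')$, stopping earlier if $n|A_{-i}|w$ reaches $n^\gamma$. The \emph{loss} of the step is the integral of $dw/w$ over this range. Its \emph{quiet loss} is the part of the integral where
\[
n|A_{-i}|\,w^{1+2\alpha}\le1 ,
\]
that is, where the variation of the signal across the width $w$ is below the noise level.

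\begin{prop}\label{p:jump}
For typical $\bx$, every step of the path of $\bx$ out of a large node has quiet loss at most $\ell$.
\end{prop}

\begin{proof}
We work on $\Omega_n$. Fix a direction $i$ and write it as the first coordinate. By symmetry it is enough to treat steps to a left child.

\emph{Step 1: obstacles.} Let $b$ be the power of two in $[\lambda^2,2\lambda^2)$. A pair $(I,Q)$, made of a $b$-adic interval of $[0,1]$ and a dyadic box of $[0,1]^{d-1}$, is \emph{eligible} if
\[
n|I||Q|\ge n^\gamma\qquad\text{and}\qquad n|I|^{1+2\alpha}|Q|\le1 .
\]
Put $w=2|I|/b$, $v=nw|Q|\ge n^\gamma/\lambda^2$ and $Q^+=17Q$. Let $M\ge3$ and $\Lambda$ be constants to be chosen, and place $\lfloor b/(2M+2)\rfloor$ disjoint blocks of length $(M+1)w$ in $I$. In a given block, measure positions from its left end and let $B_0=(Mw,(M+1)w]\times Q$. The block is an \emph{obstacle} if
\begin{enumerate}
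\item[(O1)] $[w,2w]$ contains a point $t$ as in Lemma \ref{l:slow}, with $B=Q^+$;
\item[(O2)] $S^*\big(([0,(M+1)w]\times Q^+)\setminus B_0\big)\le u_1\sqrt{Mv}$;
\item[(O3)] $|\widetilde N(B_0)|\le\sqrt v$ and $|\widetilde T(B_0)|\ge\Lambda\sqrt v$.
\end{enumerate}
By Lemma \ref{l:fluct}(a), we can choose $u_1$, independent of $M$, so that (O1) and (O2) hold together with probability at least $1/2$. They are independent of (O3). By Assumption \ref{H}, the covariance matrix of $(\widetilde N(B_0),\widetilde T(B_0))/\sqrt v$ has eigenvalues in $[c,C]$, and its higher cumulants tend to $0$. By the central limit theorem, a block is therefore an obstacle with probability at least some $p_0>0$. Different blocks are independent.

We claim that, for suitable $M$ and $\Lambda$, the following is impossible in an obstacle:
\begin{equation}\label{cross}
\begin{gathered}
\text{a node $A=(a,a'']\times R$, with $Q\subset R\subset Q^+$ and $a''-a\ge|I|$,}\\
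\text{is split at $(i,a')$ with $a\le t\le a'\le a+w$.}
\end{gathered}
\end{equation}
Suppose that \eqref{cross} occurs, with gain $G^2$. For $a<z\le(M+1)w$, let $B_z=(a,z]\times R$, $\zeta=(z-a)/w$ and $D(z)=T(B_z)-\overline Y_AN(B_z)$. Since $\overline Y_A$ is bounded, $m$ and $f$ are H\"older, and $v|I|^{2\alpha}\le1$,
\begin{equation}\label{drift}
D(z)=\widetilde T(B_z)-\overline Y_A\widetilde N(B_z)+(\beta+O(1))\,\zeta\sqrt v .
\end{equation}
Here $\beta=nwv^{-1/2}\int_R((m-\overline Y_A)f)(a,\cdot)$ does not depend on $z$, and the $O(1)$ does not depend on $M$.

At $z=a'$ we have $\zeta\le1$, and (O1) gives $S(B_{a'})\le C\sqrt{1+\zeta v}$. As $N(B_{a'})\ge1$, this implies $N(B_{a'})\ge c(1+\zeta v)$. Also $N(B_{a'})\le N(A)/2$, because $b\to\infty$. Hence \eqref{gain} and \eqref{drift} yield
\[
G\le C(1+|\beta|).
\]
The cuts at $z=Mw$ and $z=(M+1)w$ are admissible, so their gains are at most $G^2$. Thus $|D(z)|\le CG\sqrt{Mv}$ at both points. At $z=Mw$ we have $\zeta\ge M-2$, so (O2) and \eqref{drift} give
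\[
|\beta|\le C+C(1+G)/\sqrt M .
\]
The constants in the last two displays do not depend on $M$. Fixing $M$ large, we obtain $G+|\beta|\le C$. At $z=(M+1)w$, (O2) and \eqref{drift} now give $|\widetilde T(B_0)-\overline Y_A\widetilde N(B_0)|\le C\sqrt v$, with $C$ independent of $\Lambda$. This contradicts (O3) when $\Lambda$ is large, and the claim follows.

\emph{Step 2: an exceptional set.} Call an eligible pair \emph{blocked} if it contains an obstacle. It fails to be blocked with probability at most $e^{-c\lambda^2}$. Let $E$ be the union of the sets $I\times Q^+$ over the eligible pairs that are not blocked. Eligible pairs have $O(\ln^dn)$ different shapes, and they satisfy $|I||Q|\le n^{-1/(1+2\alpha)}$. Lemma \ref{l:conc}, applied to each shape, shows that w.o.p.\ $|E|\le C(\ln n)^d(e^{-c\lambda^2}+n^{-c})=o(1)$.

\emph{Step 3: phases.} Starting from a large node $A^0=A$, move to the child of larger volume until reaching a node $A^r$ that is not large or has volume less than $|A|/2$. We call $A^0,\dots,A^{r-1}$ the \emph{phase} of $A$. Start a phase at the root, and then recursively at $A^r$ and at the smaller children split off, whenever they are large. Each large node lies in one phase, and each $\bx$ lies in $O(\ln n)$ starting nodes.

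Fix a phase, and put
\[
w_0=\min\big(h_i(A),(n|A_{-i}|)^{-1/(1+2\alpha)}\big),\qquad w_1=2w_0e^{-\ell}.
\]
Cross-sections vary by a factor at most $2$ in the phase. So a step with quiet loss larger than $\ell$ leads to a smaller child of width at most $w_1$, and it can occur only if $n|A_{-i}|w_1\ge n^\gamma$. Assume this inequality. The $i$-th sides of the left children split off in direction $i$ during the phase are consecutive intervals, which we call \emph{strides}. Let $Z$ be the union of the strides of length at most $w_1$.

Choose a dyadic box $Q\subset A^{r-1}_{-i}$ with side lengths in $[h_j(A)/8,h_j(A)/4)$. All cross-sections in the phase lie between $Q$ and $Q^+$. For every $b$-adic interval $I$ with $bw_1\le|I|\le w_0/2$, the pair $(I,Q)$ is eligible. These intervals span $g\ge\lambda^4$ generations.

If such a pair is blocked, then one of the $b$ children of $I$ meets $Z$ in a null set. Suppose not. Then the strides reach the first and the last child of $I$, so the closure of one of them contains the point $t$ of an obstacle. If this stride were longer than $w=2|I|/b>w_1$, it would cover a child of $I$, which would then miss $Z$. So its length is at most $w$, and \eqref{cross} occurs, which is impossible.

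For a point of $(Z\times A_{-i})\setminus E$, the $g$ intervals containing its first coordinate are all blocked. Removing one child from each blocked interval, generation after generation, gives
\[
|(Z\times A_{-i})\setminus E|\le2|A|(1-1/b)^g\le2|A|e^{-\lambda^2/2}.
\]
The sum over all phases is $O(e^{-\lambda^2/2}\ln n)=o(1)$.
\end{proof}

\subsection{Many nodes have a small gain}

\begin{prop}\label{p:small}
Let $\gamma<\rho^{q-1}$ and $\delta>0$. There is $C_0$ such that the following holds for typical $\bx$. If $A_\gamma(\bx)$ has more than $d-q$ sides longer than $\delta$, then the path of $\bx$ contains $H$ nodes with $n^\gamma\le\nu\le n^\rho$ that are split with gain at most $C_0u^2$. Each of them has volume at most $1/\ln n$ times that of the previous one.
\end{prop}

\begin{proof}
We work on $\Omega_n$.

\emph{Step 1: the total quiet loss is large.} The total loss along the path is $(1-\gamma)\ln n$. The directions with a long side contribute at most $d\ln(1/\delta)$, and at most $q-1$ directions remain. The quantity $\nu h_i^{2\alpha}$ decreases along the path, so in each direction all the non-quiet loss precedes the quiet loss. Let $y_1,y_2,\dots$ be the non-zero non-quiet losses of the remaining directions, in the order in which they are completed. When the $r$-th is completed, the corresponding side is $e^{-y_r}$ and $\nu\le ne^{-y_1-\dots-y_r}$, while $\nu e^{-2\alpha y_r}\ge1$. Hence $(1+2\alpha)y_r\le\ln n-y_1-\dots-y_{r-1}$, that is,
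\[
\ln n-y_1-\dots-y_r\ge\rho\,(\ln n-y_1-\dots-y_{r-1}).
\]
The total quiet loss is therefore at least $(\rho^{q-1}-\gamma)\ln n-C\ge c\ln n$.

\emph{Step 2: there are many light quiet steps.} Call a step out of a large node $A$, in direction $i$, \emph{quiet} if $\nu(A)h_i(A)^{2\alpha}\le1$. Since $h_i(A)\ge|A|$, this forces $\nu(A)\le n^\rho$. Call a step \emph{light} if it goes to the child of smaller volume (the left one in a tie), and \emph{heavy} otherwise. In each direction, at most one step with positive quiet loss is not quiet.

Fix the tree and take $\bx$ uniform. Start at the root or just after a light quiet step, and form the product of $\ind_{\{\text{heavy}\}}|A|/|A'|$ over the subsequent quiet steps $A\to A'$. This is a non-negative martingale of mean $1$. So the heavy quiet steps before the next light quiet step have total loss larger than $\ell$ with probability at most $e^{-\ell}$. A path has $O(\ln n)$ light steps out of large nodes, and $e^{-\ell}\ln n\to0$.

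Together with Proposition \ref{p:jump}, this shows that a typical path with $L$ light quiet steps has total quiet loss at most $(2L+1+d)\ell$. By Step 1, $L\ge c\ell^{-1}\ln n$. Discard the last of these steps and retain one in every $\lceil\ell\rceil$ of the others. We retain at least $2H$ steps, all with a large child, and the volume drops by a factor at least $2^{\ell-1}$ between the end of one and the start of the next.

\emph{Step 3: few boxes around $\bx$ fluctuate much.} For $\kappa\in\mathbb N^d$, let $B_\kappa(\bx)$ be the threefold dilation of the dyadic box with sides $2^{-\kappa_j}$ that contains $\bx$. Put $\nu_\kappa=n\prod_j2^{-\kappa_j}$. We only use the $O(\ln^dn)$ shapes with $n^\gamma\le\nu_\kappa\le2^dn^\rho$. For typical $\bx$:
\begin{enumerate}
\item[(i)] $S^*(B_\kappa(\bx))\le\sqrt{\nu_\kappa}\,\ln n$ for all $\kappa$;
\item[(ii)] there is no coordinatewise non-decreasing sequence $\kappa^1,\dots,\kappa^{H+1}$ with $S^*(B_{\kappa^r}(\bx)\setminus B_{\kappa^{r+1}}(\bx))>u\sqrt{\nu_{\kappa^r}}$ for all $r\le H$.
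\end{enumerate}
Indeed, fix $\bx$ and $p>60d$. By Lemma \ref{l:fluct}(a), (i) fails with probability $O(\ln^{d-p}n)$. There are at most $(C\ell^3)^{d(H+1)}$ sequences in (ii), and each involves disjoint sets. So (ii) fails with probability at most $(C\lambda^{15})^{d(H+1)}(C_p\lambda^{-p/4})^H\le e^{-H}$. It remains to apply Lemma \ref{l:conc} for each $\kappa$ in (i) and each $\kappa^1$ in (ii).

\emph{Step 4: conclusion.} To a node $A\ni\bx$ attach the shape $\kappa$ with $2^{-\kappa_j-1}<h_j(A)\le2^{-\kappa_j}$. Then $A\subset B_\kappa(\bx)$ and $\nu_\kappa\asymp\nu(A)$. Call $A$ \emph{wild} if $S^*(B_\kappa(\bx))>2u\sqrt{\nu_\kappa}$. Suppose that $H+1$ retained steps have a wild parent or child, and take one wild shape from each. By (i) and the spacing in Step 2, each of these boxes contributes at most $\sqrt{\nu_\kappa}$ to the fluctuation of the preceding box $B_\kappa(\bx)$. This contradicts (ii). So at least $H$ retained steps $A\to A'$ have neither end wild.

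For such a step, $|A\setminus A'|\ge|A|/2$, so both children $B$ satisfy $S(B)\le Cu\sqrt{\nu(B)}$. The function $t\mapsto\int_{A_{-i}}((m-m_A)f)(t,\cdot)$ has integral zero on $A_i$ and oscillation at most $C|A_{-i}|h_i(A)^\alpha$. Since the step is quiet,
\[
n\Big|\int_B(m-m_A)f\Big|\le C\nu(B)h_i(A)^\alpha\le C\sqrt{\nu(B)} .
\]
Taking $\theta=m_A$ in \eqref{gain} gives $\Delta\le C_0u^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:geom}}

Fix a small dyadic number $\delta'\le\delta/5$. If a box $A$ has more than $d-q$ sides longer than $\delta$, then $A_J\supset3K$ for some set $J$ of $d-q+1$ coordinates and some dyadic cube $K=\prod_{j\in J}K_j$ of side $\delta'$. There are finitely many pairs $(J,K)$. We fix one and show that $A_\gamma(\bx)_J\not\supset3K$ for typical $\bx$. Note that every set $\cM_A$ meets $J$.

\emph{Step 1: erasing coordinates.} For each point with $\bX_J\in K$, erase the vector $\bX_J$ and keep the rest of its triple. Let $\cG$ be generated by the remaining data and by the sets $\cM_A$, which we index by the addresses of the nodes. Given $\cG$, the erased vectors are independent. Let $z_j$ be the midpoint of $K_j$. For an erased point, let $\pi_j$ be the conditional probability that $X_j\le z_j$; it is a function of $(\bX_{J^c},Y)$.

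Grow an auxiliary tree by the rule of Section \ref{s:rf}, with two changes. Only nodes with $A_J\supset K$ are split. A cut in a direction $j\in J$ is allowed only if the two consecutive coordinates that define it lie outside $K_j$ and on the same side of it. This tree is $\cG$-measurable, and so are $N(A)$ and $\overline Y_A$ for its nodes with $A_J\supset K$.

On $\Omega_n$, if $A_\gamma(\bx)_J\supset3K$, then the two trees agree along the path of $\bx$ down to $A_\gamma(\bx)$. Indeed, each large node on this path has bootstrap points in both outer thirds of $3K_j$, and its threshold in a direction $j\in J$ is not interior to $3K_j$. So its true cut is allowed, and the auxiliary tree selects it too.

Going down the auxiliary tree, \emph{mark} a node $A$ if $A_J\supset3K$, $n^\gamma\le\nu(A)\le n^\rho$, it is split with gain at most $C_0u^2$, and $|A|\le|A^-|/\ln n$ for each marked strict ancestor $A^-$. For a marked node, let $j=\min(\cM_A\cap J)$ and
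\[
D_A=\sum_{l:\,\bX^l\in A}W_l(Y^l-\overline Y_A)\ind_{\{X^l_j\le z_j\}} .
\]
Call $A$ \emph{silent} if $D_A^2\le C_0u^2N(A)$. On $\Omega_n$ the cut $(j,z_j)$ is admissible, and its gain is at least $D_A^2/N(A)$. So a marked node at which the two trees agree is silent. Let $E$ be the set of $\bx$ that lie in at least $H$ marked nodes, the first $H$ of which are silent. By Proposition \ref{p:small}, it suffices to show that $|E|=o(1)$ w.o.p.

\emph{Step 2: the erased coordinates are random enough.} By Assumption \ref{H}(2) and the Paley--Zygmund inequality, there are $c_1,C_1$, independent of $\delta'$, such that
\[
P_\bx\big(2c_1\le|Y-\theta|\le C_1\big)\ge2c_1\qquad\text{for all $\bx$ and all }|\theta|\le\|m\|_\infty+1 .
\]
Condition on $\bX_J\in K$ and on $\bX_{J^c}$. By Assumption \ref{H}(1) and (3), the law of $(\bX_J,Y)$ is then within total variation distance $\omega(\delta')$ of a law under which $\bX_J$ is uniform on $K$ and independent of $Y$. Here $\omega(\delta')\to0$ as $\delta'\to0$, uniformly in $\bX_{J^c}$. Hence $\pi_j\notin[\frac14,\frac34]$ with conditional probability at most $C\omega(\delta')$. We fix $\delta'$ so that this is less than $c_1$.

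Call an erased point of a marked node $A$ \emph{useful} if $W=1$, $\pi_j\in[\frac14,\frac34]$ and $c_1\le|Y-\overline Y_A|\le C_1+c_1$. Apply Lemma \ref{l:fluct}(b) to the boxes $K\times A_{J^c}$, with $\theta$ in a finite $c_1$-net. It shows that the following $\cG$-measurable event $\Omega_n'$ holds w.o.p.: every marked node has $N(A)\le C\nu(A)$ and contains at least $c\nu(A)$ useful points.

\emph{Step 3: anti-concentration.} Condition on $\cG$, within $\Omega_n'$. Let $A^1\supset\dots\supset A^H$ be the first marked nodes containing a given $\bx$, and put $A^{H+1}=\emptyset$. Since $|A^{r+1}|\le|A^r|/\ln n$, at least $c\nu(A^r)$ useful points of $A^r$ lie outside $A^{r+1}$. Condition also on all the other erased vectors. This determines whether $A^{r+1},\dots,A^H$ are silent. It leaves $D_{A^r}$ equal to a constant plus a sum of at least $c\nu(A^r)$ independent bounded terms, with variances bounded below. By the Berry--Esseen theorem, $A^r$ is silent with conditional probability at most
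\[
\PP\big(|\mathcal N(0,1)|\le Cu\big)+Cn^{-\gamma/2}\le1-e^{-C'u^2}.
\]
By backward induction on $r$, $\PP(\bx\in E|\cG)\le\exp(-He^{-C'u^2})$, which tends to $0$.

Finally, the maximal marked nodes $A$ are disjoint and have volume at most $n^{\rho-1}$. Given $\cG$, the variables $|E\cap A|$ are independent. By Hoeffding's inequality, $|E|=o(1)$ w.o.p. \qed

\section{Proofs of the consistency results}\label{s:proofs}

Let $F_A(y)=\PP(Y\le y|\bX\in A)$. The next lemma, proved in the Appendix, controls the estimation error.

\begin{lem}\label{l:vc}
If $s_n\to\infty$, then for every $\eps>0$ and uniformly over all laws, w.o.p.
\[
\sum_{A\text{ leaf}}\mu(A)\sup_y|\widehat F_A(y)-F_A(y)|\le\eps\qquad\text{for $\widehat F=\widehat F^b$ and $\widehat F=\widehat F^o$.}
\]
\end{lem}

\subsection{Proof of Theorem \ref{th:main}}

By Theorem \ref{th:geom} with $\gamma_0<\gamma<\rho^{d-1}$, the leaf $A$ of a typical $\bx$ has all sides at most $\delta$. By Assumption \ref{H}(3), $\sup_y|F_A(y)-F(y|\bx)|$ is then small when $\delta$ is small. With Lemma \ref{l:vc}, the error of a single tree is at most $\eps$ w.o.p.

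The error of the forest is at most the average of the errors of its trees, which lie in $[0,1]$. Markov's inequality, applied to the proportion of trees with error above $\eps$, gives
\[
\PP(\Err_n>2\eps)\le\eps^{-1}\,\PP(\text{the first tree has error}>\eps).
\]
The Borel--Cantelli lemma concludes the proof. \qed

\subsection{Proof of Theorem \ref{th:sub}}

By compactness, $P_\bx$ is a uniformly continuous function of $m(\bx)$. As in the previous proof, it is therefore enough to show that $m$ oscillates by at most $\eps$ on the leaf of a typical $\bx$. Let $r=d-q$ in case (a) and $r=d$ in case (b), and put
\[
\Gamma(A)=\max_j\sup_z\big|\EE[(m(\bX)-m_A)\ind_{\{X_j\le z\}}|\bX\in A]\big| .
\]
Mapping $A$ affinely onto the unit cube shows that $\Gamma$ extends continuously to the compact set of all closed boxes, and that it vanishes exactly on the flat ones. Since $m\in\spadesuit_r$, there is $\delta>0$ such that $m$ oscillates by at most $\eps$ on any box with $\Gamma\le\delta$ and at most $r$ sides longer than $\delta$.

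We first find $\gamma_2>\gamma_0$ and a family of disjoint \emph{starting nodes} that contains typical $\bx$, each with $\nu\ge n^{\gamma_2}$ and at most $r$ sides longer than $\delta$. In case (b) the root will do. In case (a), choose $\gamma<\rho^{q-1}$ and $\gamma_0<\gamma_2<\rho\gamma$, and use the nodes $A_\gamma(\bx)$. Theorem \ref{th:geom} controls their sides. A step from $\nu\ge n^\gamma$ to $\nu<n^{\gamma_2}$ is quiet over the whole range of sizes $[n^{\gamma_2},n^{\rho\gamma}]$, so Proposition \ref{p:jump}, applied with $\gamma_2$, excludes it for typical $\bx$.

Fix $\gamma_0<\gamma_1<\gamma_2$ and work on $\Omega_n$. Call a node \emph{active} if $\nu(A)\ge n^{\gamma_1}$ and $\Gamma(A)>\delta$. Such a node has an admissible cut with $\Delta^\star\ge c\nu(A)$. Let $\xi_A$ be the indicator that the direction of this cut lies in $\cM_A$. When $\xi_A=1$, Lemma \ref{l:fluct}(c) shows that the chosen cut also has $\Delta^\star\ge c\nu(A)$. The population gains of all chosen cuts sum to at most $n\mathrm{Var}\,m(\bX)$, so $\sum_{\text{active}}|A|\xi_A\le C$.

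Reveal the sets $\cM_A$ in breadth-first order. Each $\xi_A$ equals $1$ with conditional probability at least some $c_1>0$. With $a_A=\min(1,|A|\ln^2n)$, the process $\exp\sum_{\text{active}}a_A(c_1/2-\xi_A)$ is therefore a supermartingale. Hence w.o.p.\ $\sum_{\text{active}}a_A\le C\ln^2n$. So there are $O(\ln^2n)$ \emph{big} active nodes, meaning $|A|\ge\ln^{-2}n$, and the volumes of the other active nodes sum to at most $C$.

Fix an integer $t$. Outside a set of volume $C/t$, a point $\bx$ lies in at most $t$ active nodes that are not big. Follow its path from its starting node to the first inactive node. That node lies at most $t+1$ generations below a starting node or a big active node, so there are $O(2^t(n^{1-\gamma_2}+\ln^2n))$ possibilities for it. Those with $\nu<n^{\gamma_1}$ have total volume $o(1)$. The others satisfy $\Gamma\le\delta$, so $m$ oscillates on them by at most $\eps$. Since $t$ is arbitrary, this completes the proof. \qed

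\subsection{Proof of Theorem \ref{th:sharp} and Corollary \ref{cor}}

We take $\bX$ uniform and work on the event of Lemma \ref{l:fluct}(b), with $\eta$ small. By part (c) of that lemma, if the best admissible population gain in a node is at least $n^c$, then the chosen cut achieves a fixed fraction of it. Let $g$ be the marginal mean of $m$ along a side $(a,a+h]$ of a node $A$, and $\bar g$ its average. The cut at $a+t$ has
\begin{equation}\label{pop}
\frac{\Delta^\star}{\nu(A)}=\frac{\Psi(t)^2}{t(h-t)}\le(\mathrm{osc}\,g)^2,\qquad\Psi(t)=\int_a^{a+t}(g-\bar g).
\end{equation}
We call this ratio the \emph{normalized gain}.

For (1) and (2), let $Y=m(\bX)+\eps+10\chi$ with $|m|\le1$. Given $\bX$, the variable $\eps$ is uniform on $[-1,1]$, and $\chi$ is independent of it, with $\PP(\chi=1|\bX)=\PP(\chi=-1|\bX)=X_d/2$ and $\chi=0$ otherwise. Then $F(-5|\bx)=x_d/2$. It suffices to prove the following.
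\begin{equation}\label{slabs}
\begin{gathered}
\text{Disjoint nodes with $A_d\supset[0,\tfrac12]$ and $\nu(A)\le Cs_n$}\\
\text{cover a volume at least $c$.}
\end{gathered}
\end{equation}
Indeed, every leaf has $\nu\ge cs_n$. So the leaves $B$ inside these nodes have $h_d(B)\ge c$, and hence $F_B(-5)\ge c/4$. By Lemma \ref{l:vc}, for each tree, w.o.p.
\[
\int_{\{x_d\le\delta\}}\big(\widehat F(-5|\bx)-x_d/2\big)\,d\bx\ge c'\delta-\delta^2/4-o(1),
\]
which is bounded below by a positive constant for small fixed $\delta$. The left side is bounded and linear in $\widehat F$, so a lower bound of the same kind holds for the forest.

\emph{Proof of (2).} Let $m$ be a small multiple of $g(x_1)$, where $g(x)=x$ if $\alpha=1$. If $\alpha<1$, take the $\alpha$-H\"older function $g(x)=\sum_{j\ge0}2^{-j\alpha}\mathrm{dist}(2^jx,\mathbb Z)$. On every interval of length $h$ we have $\sup|\Psi|\ge ch^{1+\alpha}$. This is clear for $\alpha=1$. For $\alpha<1$, take a dyadic subinterval $I$ with $|I|\ge h/4$, and integrate $g$ against the signs $-,+,+,-$ on its quarters. Coarser terms of the series are affine on $I$, and finer terms have the same mean on each quarter. The result is thus $|I|^{1+\alpha}/8$, and it is a fixed linear combination of five values of $\Psi$.

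Since $|\Psi(t)|\le Ch^\alpha\min(t,h-t)$, the supremum is attained at distance at least $ch$ from the ends. Consider a slab $(a,a+h]\times[0,1]^{d-1}$ with $nh\ge Cs_n$. It has an admissible cut with $\Delta^\star\ge cnh^{1+2\alpha}\ge n^{c}$, because $\gamma>\rho$. In the other directions $\Delta^\star=0$. So it is split in direction $1$, and \eqref{slabs} follows.

\emph{Proof of (3).} Take $m(\bx)=g(x_1)+(x_2-\frac12)(x_3-\frac12)$. The population gains on slabs are unchanged. So every leaf $B$ has $h_1(B)=o(1)$ and $h_2(B),h_3(B)\ge c$. On such a leaf the product term is at most $\frac14$, and its mean is at most $\frac14-c'$. With $\Phi$ the standard normal distribution function, it follows that $F_B(0)\ge\Phi(-g(x_1)-\frac14)+c''$ for all $\bx\in B$. Hence $F_B(0)-F(0|\bx)\ge c''/2$ whenever $x_2,x_3\le\delta$, for small $\delta$. Integrate over this set and conclude as above.

\emph{Proof of (1).} We make the tree exhaust the directions $1,\dots,d-1$ one after the other. Since $1-\gamma<1-\rho^{d-1}$, we can choose $\bar\rho<\rho$ and $e_1<1-\rho$ such that the numbers $e_r=e_1\bar\rho^{\,r-1}$, $1\le r<d$, sum to $1-\gamma$. They satisfy
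\begin{equation}\label{expo}
(1+2\alpha)e_r<2\alpha e_{r-1}\quad(r\ge2),\qquad(1+2\alpha)e_r<1-e_1-\dots-e_{r-1}.
\end{equation}
Let $w_r=1/\lceil n^{e_r}\rceil$ and $v_r=1/\lceil n^{e_r-\sigma}\rceil$, with $\sigma>0$ small. Let $I_0=\{1\}$, and let $I_1,\dots,I_{d-2}$ be disjoint closed intervals in $(\frac12,1)$, ordered from right to left. Choose smooth functions $\psi_r\ne0$, supported in $I_r$, with integral zero. Choose smooth functions $\phi_r$ such that $\int_0^z\phi_r$ equals $1$ for $z\in I_{r-1}$ and $0$ for $z\in I_0\cup\dots\cup I_{r-2}$. Let $m$ be a small fixed multiple of
\[
\sum_{r=1}^{d-1}w_r^\alpha\sin(2\pi x_r/w_r)\,\phi_r(x_d)+\sum_{r=1}^{d-2}v_r^\alpha\sin(2\pi x_r/v_r)\,\psi_r(x_d).
\]
These laws belong to one class. Say that a node has \emph{type $r$} if $h_j\asymp w_j$ for $j<r$, $h_r\ge\frac12$, $h_j=1$ for $r<j<d$, and $A_d=[0,z]$ with $z\in I_{r-1}$. The root has type $1$. In a node of type $r$, \eqref{pop} gives the following normalized gains, terms with index $0$ being absent:
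\begin{itemize}
\item $O(w_{r-1}^{2\alpha})$ in the directions $j<r$, and $0$ in the directions $r<j<d$;
\item $O(v_{r-1}^{2\alpha}+v_r^{2+2\alpha})$ in direction $d$;
\item $O(w_r^{2\alpha}\min(t,w_r^2/t))$ in direction $r$, at distance $t$ from the nearer end.
\end{itemize}
For any fixed $M$, some $t\in[Mw_r,(M+1)w_r]$ achieves the order $w_r^{1+2\alpha}$. This cut is admissible for large $M$, because $nw_1\cdots w_r\ge cs_n$. By \eqref{expo}, for small $\sigma$, $w_r^{1+2\alpha}$ exceeds by a power of $n$ both $1/\nu(A)$ and the normalized gains in the other directions. So the tree cuts off slices of width $\asymp w_r$ in direction $r$, until $h_r<\frac12$.

Let $r\le d-2$. As $w_r\ll v_r\ll1$, the slices on which $|\sin(2\pi x_r/v_r)|\ge\frac12$ throughout make up a fixed proportion of the volume. In such a slice, the marginal mean in direction $d$ is $a\,v_r^\alpha\psi_r+O(w_r^\alpha)$ with $|a|\asymp1$. Hence some admissible cut $(d,z)$ with $z\in I_r$ has normalized gain of order $v_r^{2\alpha}$. Every cut not of this form has normalized gain $O(w_r^{2\alpha})$. By \eqref{expo}, $\nu v_r^{2\alpha}\ge n^c$. So the slice is split at some $z\in I_r$, and its left child has type $r+1$, with $h_{r+1}=1$.

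By induction, the slices cut from nodes of type $d-1$ cover a volume at least $c$. They satisfy $\nu\asymp nw_1\cdots w_{d-1}\asymp s_n$, which proves \eqref{slabs}.

\emph{Proof of Corollary \ref{cor}.} Sufficiency follows from Theorem \ref{th:main}. If $\limsup\ln s_n/\ln n>0$, apply (2) along a subsequence, with $\alpha$ small. If $s_n$ is bounded along a subsequence, take $k=1$ and a continuous $F(\cdot|\bx)$. A leaf contains fewer than $2s_n$ distinct bootstrap points, so $\widehat F^b_A$ has a jump of size at least $1/(2s_n)$, and $\Err_n\ge1/(4s_n)$. \qed

\section{Conclusion}\label{s:concl}

When all covariates compete at each node, Breiman's forest estimates every H\"older model satisfying Assumption \ref{H} consistently, provided its leaves grow, but more slowly than any power of $n$. Interactions and variance effects that the population criterion cannot see are eventually resolved by noise-driven splits.

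Two questions remain. First, we do not know whether Theorem \ref{th:main} holds for $q<d$. For location models the open range is $q\le d-2$. The difficulty is that a short side may be split only at nodes where no long side is a candidate, so that the two never compete. Second, our proof gives no useful rate of convergence, and it makes no claim about moderate sample sizes.

\appendix
\section{Technical complements}

\begin{proof}[Proof of Lemma \ref{l:fluct}]
(a) The process $U_{\mathbf z}=\widetilde T(E\cap[0,\mathbf z])$, $\mathbf z\in[0,1]^d$, has independent centred increments. Cairoli's inequality \cite{Kho} for such processes states that
\[
\EE\sup_{\mathbf z}|U_{\mathbf z}|^p\le\Big(\frac p{p-1}\Big)^{dp}\,\EE|\widetilde T(E)|^p .
\]
Each cumulant of $\widetilde T(E)$ is $O(n|E|)$, so the right side is $O((1+n|E|)^{p/2})$. By inclusion--exclusion, $|\widetilde T(R\cap E)|\le2^d\sup|U_{\mathbf z}|$ for every box $R$. The same argument applies to $\widetilde N$ and to the counts in (b).

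(b) Consider the threefold dilations of dyadic boxes with sides at least $1/n$. There are polynomially many of them, and every box $R$ is contained in one, say $B$, with $\nu(B)\le C(1+\nu(R))$. Apply (a) with $p$ large, Markov's inequality and a union bound.

(c) Let $B$ be a child and let $\theta$ be bounded. If $\nu(B)\ge n^{4\eta}$, then $N(B)\asymp n\mu(B)$, and each of the quantities $|T(B)-\theta N(B)|/\sqrt{N(B)}$ and $\sqrt{n\mu(B)}\,|m_B-\theta|$ is at most $C$ times the other plus $Cn^\eta$. If $\nu(B)<n^{4\eta}$, both are $O(n^{4\eta})$. Taking $\theta=m_A$ gives the first inequality. Taking $\theta=\overline Y_A$ gives the second when $\nu(A)\ge n^{4\eta}$, and otherwise the second is trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:conc}]
Divide the tiles into a bounded number of families, in each of which the dilations $17Q$ are disjoint. Within a family the variables $|E\cap Q|\in[0,|Q|]$ are independent, and $\sum|Q|^2\le n^{-c}$. Apply Hoeffding's inequality to each family.
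\end{proof}

\begin{proof}[Proof of Lemma \ref{l:slow}]
Subdivide $I_0$ and its two neighbours of length $w$ dyadically. Stop at the first generation whose intervals $U$ satisfy $n|U||B|\le1$. Call $U$ \emph{bad} if $S^*(U\times B)>u'\sqrt{1+n|U||B|}$. By Lemma \ref{l:fluct}(a), this has probability at most $p=C/u'^2$. Call a dyadic subinterval of $I_0$ \emph{lost} if it is bad or adjacent to a bad interval of the same generation.

Suppose that some interval of the last generation in $I_0$ lies in no lost interval, and let $t$ be its midpoint. Given $V$, let $U\ni t$ be the shortest of our intervals with $|U|\ge|V|$. Then $V$ is covered by $U$ and its two neighbours, none of which is bad. Moreover $n|U||B|\le1+2n|V||B|$. So $t$ has the required property with $u_0=5u'$.

Otherwise the maximal lost intervals partition $I_0$. They are the $L\ge1$ leaves of a full binary tree, and each has a bad \emph{witness}, which is itself or a neighbour. No witness is strictly contained in another one, $U'$. If it were, its leaf would be strictly contained in $U'$ or in a neighbour of $U'$, which is lost, contradicting maximality. Each witness serves at most three leaves. So there are at least $L/3$ disjoint bad witnesses, and their badness events are independent. There are at most $4^L$ trees and $3^L$ choices of witnesses. This case therefore has probability at most $\sum_{L\ge1}(12p^{1/3})^L$, which is less than $1/4$ for large $u'$.
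\end{proof}

\begin{proof}[Proof of Lemma \ref{l:vc}]
We follow the approach of \cite{LN} to data-dependent partitions, with a count of tree partitions in the spirit of \cite{LLM}. We work in the original model. Let $P$ be the law of $(\bX,Y)$, and let $P_n$ be the empirical law of the original or of the bootstrap sample. With $A_y=A\times(-\infty,y]$,
\[
\mu(A)|\widehat F_A(y)-F_A(y)|\le|(P_n-P)(A_y)|+|(P_n-P)(A\times\RR)| .
\]
The tree has at most $L=\lfloor n/s_n\rfloor$ leaves. So the sum in the lemma is at most $4\sup_{E\in\mathcal C}|P_n(E)-P(E)|$, where $\mathcal C$ consists of all unions of leaves of axis-parallel binary trees in $\RR^{d+1}$ with $2L$ leaves, possibly empty.

The trace of such a set on $n$ given points is determined by the shape of the tree, the directions of its cuts, the selected leaves and the number of points in each leaf. Indeed, these numbers tell how many points go left at each node. The shatter coefficient of $\mathcal C$ thus satisfies
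\[
s(\mathcal C,n)\le(8(d+1))^{2L}\binom{n+2L}{2L}=e^{o(n)},
\]
because $L=o(n)$. The Vapnik--Chervonenkis inequality \cite[Theorem 12.5]{DGL} states that an empirical law of $n$ i.i.d.\ points deviates from their law by more than $\eps$ on $\mathcal C$ with probability at most $8s(\mathcal C,n)e^{-n\eps^2/32}$. Apply it to the original sample and then, conditionally on that sample, to the bootstrap sample, as in \cite{EM}.
\end{proof}

\end{document}
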